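# Central extensions of the $W_{1+\infty}$ $2n$-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nontrivial central extensions of the full $W_{1+\infty}$ $2n$-algebra for every $n$ and classify all of them. Up to scale, exactly one nontrivial class is preserved by the spectral flow. We also decide when the known central term of the sub-$2n$-algebra extends to the full algebra, and we carry out the classification in the Landau problem.

## 1 Introduction

The antisymmetrized product of an even number of operators obeys the generalized Jacobi identity (GJI) and defines a generalized Lie algebra [1, 2]. Differential operators provide the basic infinite-dimensional examples. Dzhumadil'daev showed that the operators $u(z)\partial^n$ close under the $2n$-commutator [3]. Zhang, Ding, Yan, Wu and Zhao studied the multibrackets of the whole $W_{1+\infty}$ algebra [4]. They obtained a central extension of the sub-$2n$-algebra with fixed superindex $n+1$, and asked whether the general $W_{1+\infty}$ $2n$-algebra has central terms as well. Later work has treated deformations of the sub-$2n$-algebra and of its central term [5], and the constant in its bracket [6]. To our knowledge the question has remained open.

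For the ordinary commutator the answer is classical. The Kac–Peterson cocycle [7, 8] gives the only nontrivial central extension [9]. Higher cocycles of this Lie algebra were studied in Refs. [10, 11], but they concern the binary bracket.

In this paper we answer the question of Ref. [4] affirmatively and find all central terms for every $n$, with no assumption of grading, locality or continuity. We then apply the classification to the spectral flow, the sub-$2n$-algebra and the Landau problem. Three tools are borrowed. The odd variable $X$ goes back to Rosset [12] and was used for differential operators in Ref. [3]. The sorting of tensors into paths and cycles follows the work of Loday, Quillen and Tsygan [13]. Distributive lattices of subspaces are used as in the theory of Koszul algebras [14].

## 2 Centrally extended $W_{1+\infty}$ $2n$-algebra

Let $\mathcal D$ be the associative algebra over $\mathbb C$ spanned by

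$$W_m^r=z^{m+r-1}\partial_z^{\,r-1},\qquad r\geqslant1,\quad m\in\mathbb Z, \tag{1}$$

and put $D=z\partial_z$. The $W_{1+\infty}$ $2n$-algebra is $\mathcal D$ with the bracket

$$[a_1,\dots,a_{2n}]=\epsilon^{i_1\cdots i_{2n}}a_{i_1}\cdots a_{i_{2n}}. \tag{2}$$

A central extension adds to (2) a central element multiplied by an antisymmetric multilinear form $C(a_1,\dots,a_{2n})$. The GJI holds for the new bracket exactly when

$$\epsilon^{i_1\cdots i_{4n-1}}\,C\big([a_{i_1},\dots,a_{i_{2n}}],a_{i_{2n+1}},\dots,a_{i_{4n-1}}\big)=0. \tag{3}$$

A solution is trivial if $C=\lambda([a_1,\dots,a_{2n}])$ for a linear form $\lambda$, since it can then be absorbed into the generators. Central extensions are classified by the space $H_n$ of solutions modulo trivial ones.

The Kac–Peterson cocycle is the antisymmetric form given for $m\geqslant0$ by

$$\psi\big(z^mf(D),z^{m'}g(D)\big)=\delta_{m+m',0}\sum_{j=-m}^{-1}f(j)g(j+m). \tag{4}$$

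In the basis (1) it reads $\psi(W_m^{p+1},W_{m'}^{q+1})=(-1)^pp!\,q!\binom{m+p}{p+q+1}\delta_{m+m',0}$.

For an $\ell$-linear form $f$ and positive integers $k_1,\dots,k_\ell$ with sum $k$, we write

$$f(X^{k_1},\dots,X^{k_\ell})=\epsilon^{i_1\cdots i_k}f\big(a_{i_1}\cdots a_{i_{k_1}},\ \dots,\ a_{i_{k-k_\ell+1}}\cdots a_{i_k}\big). \tag{5}$$

This amounts to substituting an odd element $X=\sum_i\theta_ia_i$ with Grassmann coefficients. A product of such expressions means (5) applied to the tensor product of the forms. We define

$$\Psi_k=\tfrac12\,\psi(X,X^{2k-1}),\qquad k\geqslant1, \tag{6}$$

so that $\Psi_1=\psi$. Our main result is the following.

*For every $n\geqslant1$, the solutions of (3) are exactly the forms*

$$C=\sum_{0\leqslant|\mu|\leqslant n}\Psi_{\mu_1}\cdots\Psi_{\mu_q}\;P_\mu(X^2,\dots,X^2). \tag{7}$$

*Here $\mu=(\mu_1,\dots,\mu_q)$ runs over partitions, and $P_\mu$ is an arbitrary symmetric $(n-|\mu|)$-linear form on $\mathcal D$, which is a constant when $|\mu|=n$. The $P_\mu$ are uniquely determined by $C$. The solution is trivial if and only if $P_\mu=0$ for all $\mu\neq\emptyset$ and $P_\emptyset(a,\dots,a)=\lambda(a^n)$ for some $\lambda$.*

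Since the $n$th powers span $\mathcal D$, it follows that

$$H_n\cong\frac{(S^n\mathcal D)^*}{\mathcal D^*}\ \oplus\ \bigoplus_{j=1}^n\big((S^{n-j}\mathcal D)^*\big)^{\oplus p(j)}, \tag{8}$$

where $p(j)$ is the number of partitions of $j$. In particular, the $p(n)$ products $\Psi_{\mu_1}\cdots\Psi_{\mu_q}$ with $|\mu|=n$ are independent nontrivial central terms.

For $n=1$, (8) gives $H_1=\mathbb C\psi$, the theorem of Ref. [9]. For $n\geqslant2$ the space $H_n$ is infinite-dimensional. For example, the general central term of the 4-algebra is

$$C=c_1\Psi_2+c_2\Psi_1^2+\Psi_1\,\lambda(X^2)+P(X^2,X^2). \tag{9}$$

The forms (6) have a closed generating function. The series $T_{m,s}=z^me^{sD}$ satisfy

$$T_{m,s}T_{m',s'}=e^{sm'}T_{m+m',s+s'}. \tag{10}$$

Let us introduce the singular trace familiar from Ref. [8],

$$t(T_{m,s})=\frac{\delta_{m,0}}{1-e^s}. \tag{11}$$

Summing the geometric series in (4) gives $t(ab)-t(ba)=\psi(a,b)$. A cyclic shift of $2k$ letters is odd, so $\Psi_k=t(X^{2k})$. Explicitly,

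$$\Psi_k(T_{m_1,s_1},\dots,T_{m_{2k},s_{2k}})=\frac{\delta_{m_1+\cdots+m_{2k},0}}{1-e^{s_1+\cdots+s_{2k}}}\;\epsilon^{i_1\cdots i_{2k}}\exp\Big(\sum_{u<v}s_{i_u}m_{i_v}\Big), \tag{12}$$

and the apparent pole cancels.

## 3 Derivation of the classification

We first solve (3) in a larger space of forms, which contains $t$. We then determine which of these solutions are ordinary forms.

For a finite set $I$, let $M_I$ be the space of multilinear forms on $\mathcal D$ with arguments $a_i$, $i\in I$. Evaluation on $T_{m_i,s_i}$ identifies $M_I$ with the functions of $m\in\mathbb Z^I$ taking values in $\mathbb C[[s_i:i\in I]]$.

Let $N_I$ be the space of functions of $m\in\mathbb Z^I$ taking values in the formal Laurent series $C^\infty(\mathbb R_{>0}^I)((\eta))$. With $\sigma_i$ the coordinates on $\mathbb R^I_{>0}$, we embed $M_I$ in $N_I$ by $s_i=\eta\sigma_i$ and put $\partial_{s_i}=\eta^{-1}\partial_{\sigma_i}$. For every nonempty $S\subset I$, multiplication by $1-\exp(\sum_{i\in S}s_i)$ is invertible on $N_I$. We write $M_k,N_k$ when $I=\{1,\dots,k\}$, and omit the subscript when $I$ is fixed.

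Multiplying the argument $a_i$ by $a$ on the right or on the left defines operators $R_i(a)$ and $L_i(a)$ on $M$. They give an action of $B=B_I=(\mathcal D\otimes\mathcal D^{\rm op})^{\otimes I}$. If $\tau_i$ is the shift $m_i\to m_i+1$, then

$$R_i(z)=e^{s_i}\tau_i,\qquad L_i(z)=\tau_i,\qquad R_i(D)=\partial_{s_i},\qquad L_i(D)=\partial_{s_i}+m_i. \tag{13}$$

The same formulas make $N$ a $B$-module. For a left ideal $J$ and a module $V$, we write $V[J]=\{v:Jv=0\}=\operatorname{Hom}_B(B/J,V)$.

An *arrow* is a pair $\alpha=(i,j)\in I\times I$, with tail $i$ and head $j$; loops are allowed. It defines two commuting elements and a left ideal,

$$x_\alpha=R_i(z)L_j(z)^{-1}-1,\qquad y_\alpha=R_i(D)-L_j(D),\qquad J_\alpha=Bx_\alpha+By_\alpha. \tag{14}$$

The ideal contains $R_i(a)-L_j(a)$ for every $a$. Thus $B/J_\alpha$ is the tensor product of the bimodule $\mathcal D$ with the unused factors of $B$. On it, $x_\alpha=\operatorname{Ad}z-1$ is locally nilpotent and $y_\alpha=\operatorname{ad}D$ is diagonalizable. For a set of arrows $\pi$ we put $J_\pi=\sum_{\alpha\in\pi}J_\alpha$.

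Two distinct arrows *collide* if they have the same tail or the same head. A set without collisions is a disjoint union of directed paths and cycles, where isolated points count as paths. If $\pi$ consists of paths only, let $I/\pi$ be the set of these paths. Multiplying the arguments along each path defines an injection $\kappa_\pi:N_{I/\pi}\to N_I$. For a single arrow $\alpha=(i,j)$ with $i\ne j$,

$$\kappa_\alpha f=e^{s_im_j}f(m_i+m_j,\,s_i+s_j;\dots). \tag{15}$$

In this way (5) makes sense for $f\in N_\ell$.

**(A)** *If $\alpha$ and $\beta$ collide, then $B/J_\alpha$ and $B/J_\beta$ have no nonzero subquotient in common. In particular $J_\alpha+J_\beta=B$.*

On such a subquotient $y_\alpha$ would be diagonalizable, and some $v\neq0$ would be fixed by $1+x_\beta$. But $[y_\alpha,1+x_\beta]=\pm(1+x_\beta)$. The invertible operator $1+x_\beta$ therefore shifts every eigenvalue of $y_\alpha$ by the same amount $\pm1$. It cannot fix a nonzero finite sum of eigenvectors.

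**(B)** *The ideals $J_\alpha$ generate a distributive lattice under sums and intersections.*

For disjoint sets of arrows $\pi$ and $E$, let $K(\pi,E)$ be the kernel of $B/J_\pi\to\bigoplus_{\beta\in E}B/J_{\pi\cup\beta}$. We claim that for $\alpha\notin\pi\cup E$ the sequence

$$0\to K(\pi,E\cup\alpha)\to K(\pi,E)\to K(\pi\cup\alpha,E)\to0 \tag{16}$$

is exact. Only surjectivity needs proof. By (A) we may assume that $\pi\cup\alpha$ has no collision, and we may remove from $E$ the arrows colliding with $\pi$.

Let $E_0$ consist of the arrows of $E$ that do not collide with $\alpha$. Then $K(\pi\cup\alpha,E)=K(\pi\cup\alpha,E_0)$. The module $K(\pi,E_0)$ maps onto this space, because $\pi$, $\alpha$ and $E_0$ use different tensor factors of $B$. Hence the cokernel of the last map in (16) is a quotient of

$$K(\pi,E_0)/K(\pi,E)\ \subset\ \bigoplus_{\beta\in E\setminus E_0}B/J_{\pi\cup\beta}.$$

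It is also a subquotient of $B/J_\alpha$, so it vanishes by (A).

Write $\pi^c$ for the set of arrows outside $\pi$. Iterating (16), we can choose a subspace $V_\pi\subset K(\emptyset,\pi^c)$ that maps bijectively onto $K(\pi,\pi^c)$. By (16) and induction on the number of arrows outside $\pi\cup E$, the space $K(\pi,E)$ is the direct sum of isomorphic images of the $V_{\pi'}$ with $\pi\subset\pi'\subset E^c$. In particular

$$B=\bigoplus_\pi V_\pi,\qquad J_\alpha=\bigoplus_{\pi\not\ni\alpha}V_\pi ,$$

which proves (B).

**(C)** *For every $\pi$ and $p>0$ we have $\operatorname{Ext}_B^p(B/J_\pi,N)=0$. The space $N[J_\pi]$ equals $\kappa_\pi N_{I/\pi}$ if $\pi$ consists of paths, and is zero otherwise. If $\pi$ consists of paths, the same statements hold for $M$.*

By (A) we may assume that $\pi$ has no collision. The elements $x_\alpha,y_\alpha$ with $\alpha\in\pi$ then commute. By the Poincaré–Birkhoff–Witt basis, $B$ is a free right module over $\mathbb C[(1+x_\alpha)^{\pm1},y_\alpha:\alpha\in\pi]$. The Ext groups are thus the Koszul cohomology of these operators, which we compute one arrow at a time.

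For $\alpha=(i,j)$ with $i\neq j$, conjugation by $e^{s_im_j}$ turns $x_\alpha$ into $\tau_i\tau_j^{-1}-1$ and $y_\alpha$ into $\partial_{s_i}-\partial_{s_j}$. The first operator is surjective, and its kernel consists of the functions of $m_i+m_j$. On this kernel the second is surjective, by integration from $\sigma_i=\sigma_j$, and its kernel consists of the functions of $s_i+s_j$. The cohomology is therefore $\kappa_\alpha N_{I/\alpha}$, in degree zero. The same argument applies to power series.

By (13) and (15), $L_i$ and $R_j$ act on this space as the operators of the merged argument, so we may repeat the step. If $\pi$ contains a cycle, we eventually reach a loop. For a loop, $x_\alpha=e^s-1$ is invertible on $N$, and all cohomology vanishes. This proves (C).

By (B), every ideal $J$ of the lattice is an intersection of ideals $J_\pi$. Consider the sequence

$$0\to B/(J\cap J')\to B/J\oplus B/J'\to B/(J+J')\to0 .$$

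When $J'=J_\pi$, the ideal $J+J'$ is an intersection of as many terms as $J$. Induction on the number of terms and (C) therefore give, for all $J,J'$ in the lattice,

$$\operatorname{Ext}^p_B(B/J,N)=0\quad(p>0),\qquad N[J\cap J']=N[J]+N[J']. \tag{17}$$

Together with (B), this yields

$$N[J_\pi]\cap\sum_{\alpha\notin\pi}N[J_\alpha]=\sum_{\alpha\notin\pi}N[J_{\pi\cup\alpha}]. \tag{18}$$

**(D)** *The antisymmetric solutions of (3) in $N_{2n}$ are exactly the elements $P(X^2,\dots,X^2)$ with $P\in N_n$ symmetric.*

For antisymmetric $C\in N_k$, put $QC=C(X^{2n},X,\dots,X)/(k-1)!$. Equation (3) says that $QC=0$. The operator $Q$ acts as the odd derivation $X\mapsto X^{2n}$, so

$$Qf(X^{k_1},\dots,X^{k_\ell})=\sum_{j:\ k_j\ {\rm odd}}(-1)^{k_1+\cdots+k_{j-1}}f(\dots,X^{k_j+2n-1},\dots). \tag{19}$$

In particular every $P(X^2,\dots,X^2)$ is a solution.

For the converse, let $F_\ell\subset N_k$ be the sum of the spaces $\kappa_\pi N_{I/\pi}$ over all $\pi$ consisting of $\ell$ paths. Then $0=F_0\subset F_1\subset\cdots\subset F_k=N_k$. Put $\bar N_I=N_I/\sum_\alpha N_I[J_\alpha]$. If $\pi$ has $\ell$ paths, any other $\pi'$ with at most $\ell$ paths contains an arrow outside $\pi$. Hence (18) gives

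$$F_\ell/F_{\ell-1}=\bigoplus_{\pi\ {\rm with}\ \ell\ {\rm paths}}\bar N_{I/\pi}.$$

Let $\mathcal X$ be the graded space with basis $X,X^2,X^3,\dots$. The antisymmetric part of $F_\ell/F_{\ell-1}$ is the degree $k$ part of the coinvariants $(\bar N_\ell\otimes\mathcal X^{\otimes\ell})_{S_\ell}$, with the usual sign rule. The identification sends $f\otimes X^{k_1}\otimes\cdots\otimes X^{k_\ell}$ to (5). By (19), $Q$ preserves the filtration and acts here as $1\otimes d$, where

$$dX^{2j-1}=X^{2j+2n-2},\qquad dX^{2j}=0 .$$

The cohomology of $\mathcal X$ has the basis $X^2,X^4,\dots,X^{2n-2}$. In degree $2n$, the only coboundaries of $\mathcal X^{\otimes\ell}$ are the multiples of $X^{2n}$, for $\ell=1$. By the Künneth formula, the cocycles of degree $2n$ are therefore spanned by tensor products of even powers of $X$.

Taking coinvariants is exact. Thus a solution in $F_\ell$ agrees modulo $F_{\ell-1}$ with a sum of terms $f(X^{2k_1},\dots,X^{2k_\ell})$. Each of these terms has the form $P(X^2,\dots,X^2)$, and $P$ may be symmetrized. Subtracting them and descending in $\ell$ proves (D).

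Let us now find when $P(X^2,\dots,X^2)$ lies in $M_{2n}$. For a set $\mathcal G$ of directed cycles in $I$, put

$$K_{\mathcal G}=\bigcap_{\gamma\in\mathcal G}J_\gamma,\qquad \mathcal N_I(\mathcal G)=\{P\in N_I:K_{\mathcal G}P\subset M_I\},$$

with $K_\emptyset=B$. By (C) and (17), $N[K_{\mathcal G}]=0$.

**(E)** *Let $P\in N_n$ be symmetric, let $C=P(X^2,\dots,X^2)$, and let $\mathcal G$ be the set of all cycles in $\{1,\dots,n\}$, including loops. If $C\in M_{2n}$, then $P\in\mathcal N_n(\mathcal G)$. If $C=0$, then $P=0$.*

We have $C=n!\sum_\pi\pm\kappa_\pi P$, where $\pi$ runs over the sets of $n$ arrows that pair off the points $1,\dots,2n$. Let $\pi_0=\{(2i-1,2i)\}_{i=1}^n$. We embed $B_n$ in $B_{2n}$ by $L_i\mapsto L_{2i-1}$ and $R_i\mapsto R_{2i}$, so that $\kappa_{\pi_0}$ is $B_n$-linear.

Take $\pi\neq\pi_0$. If $\pi\cup\pi_0$ has a collision, then $J_{\pi_0}+J_\pi=B_{2n}$. Otherwise every arrow of $\pi\setminus\pi_0$ has the form $(2i,2j-1)$, and $2j$ is again the tail of such an arrow. Following these arrows gives a cycle $\gamma\in\mathcal G$ with $J_\gamma\subset J_\pi$. In both cases $K_{\mathcal G}\subset J_{\pi_0}+J_\pi$. By (B),

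$$K_{\mathcal G}\subset J_{\pi_0}+\bigcap_{\pi\neq\pi_0}J_\pi .$$

Write $b\in K_{\mathcal G}$ accordingly as $b_0+b_1$. Then

$$n!\,\kappa_{\pi_0}(bP)=n!\,b_1\kappa_{\pi_0}P=b_1C. \tag{20}$$

If $C\in M$, the right side lies in $M[J_{\pi_0}]=\kappa_{\pi_0}M_n$, so $bP\in M_n$. If $C=0$, then $P\in N[K_{\mathcal G}]=0$. This proves (E).

For a cycle $\gamma=(i_1\cdots i_p)$, let $t_\gamma$ be the average of $t(a_{i_1}\cdots a_{i_p})$ over cyclic rotations. Different rotations differ by ordinary forms, since $t(ab)-t(ba)=\psi(a,b)$. For a family $\Gamma$ of disjoint cycles, put $t_\Gamma=\prod_{\gamma\in\Gamma}t_\gamma$, and write $I\setminus\Gamma$ for the points lying on none of them.

**(F)** *For every set $\mathcal G$ of cycles in $I$,*

$$\mathcal N_I(\mathcal G)=\bigoplus_{\Gamma}t_\Gamma\,M_{I\setminus\Gamma}, \tag{21}$$

*where $\Gamma$ runs over the families of disjoint cycles from $\mathcal G$, including the empty family.*

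First consider one cycle $\gamma$, with set of points $S$. Put $I'=I\setminus S$ and $B'=B_{I'}$. We show that $f\mapsto t_\gamma f$ is an isomorphism of $B'$-modules

$$M_{I'}\cong(N/M)[J_\gamma]. \tag{22}$$

Remove one arrow from $\gamma$ to obtain a path $\pi$, and suppose that $J_\gamma g\subset M$. Since $\operatorname{Ext}^1_B(B/J_\pi,M)=0$, we can change $g$ by an element of $M$ so that $J_\pi g=0$. Then $g=\kappa_\pi h$.

The removed arrow becomes a loop at the merged argument $(m,s)$, with $x=e^s-1$ and $y=-m$. The remaining condition is therefore that $(1-e^s)h$ and $mh$ be ordinary forms. This means that $(1-e^s)h$ is an ordinary form whose value at $s=0$ is $\delta_{m,0}f$ for some $f\in M_{I'}$. Equivalently, $h-tf$ is an ordinary form. The form $f$ is unique, and (22) follows.

Now we use induction on the number of cycles, the case $\mathcal G=\emptyset$ being clear. Write $\mathcal G=\mathcal G_1\sqcup\{\gamma\}$. Let $\mathcal G'$ consist of the cycles of $\mathcal G_1$ disjoint from $\gamma$, and put $K'=K_{\mathcal G'}\subset B'$. Any other cycle of $\mathcal G_1$ contains an arrow colliding with an arrow of $\gamma$. By (A) and (B),

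$$K_{\mathcal G_1}/K_{\mathcal G}\cong(K_{\mathcal G_1}+J_\gamma)/J_\gamma=(B_S/J_\gamma)\otimes K'. \tag{23}$$

For $P\in\mathcal N_I(\mathcal G)$, the rule $b\mapsto bP$ defines a homomorphism from (23) to $N/M$. It vanishes exactly when $P\in\mathcal N_I(\mathcal G_1)$. By (22), it amounts to a $B'$-homomorphism $K'\to M_{I'}$.

Both $\operatorname{Hom}_{B'}(B'/K',N_{I'})$ and $\operatorname{Ext}^1_{B'}(B'/K',N_{I'})$ vanish. Hence this homomorphism is $b'\mapsto b'f$ for a unique $f\in N_{I'}$, and necessarily $f\in\mathcal N_{I'}(\mathcal G')$.

Conversely, take $f\in\mathcal N_{I'}(\mathcal G')$. Then $t_\gamma f\in\mathcal N_I(\mathcal G)$, because $K_{\mathcal G}\subset(J_\gamma\cap B_S)\otimes K'$. Moreover $t_\gamma f$ induces the homomorphism $b'\mapsto b'f$. We conclude that

$$\mathcal N_I(\mathcal G)=\mathcal N_I(\mathcal G_1)\oplus t_\gamma\,\mathcal N_{I'}(\mathcal G'),$$

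which proves (F).

We can now finish the derivation. By (D), (E) and (F), a solution of (3) is $P(X^2,\dots,X^2)$ for a unique symmetric

$$P=\sum_\Gamma t_\Gamma f_\Gamma, \tag{24}$$

with unique ordinary forms $f_\Gamma$. Uniqueness and symmetry imply that $f_\Gamma$ is symmetric and depends only on the partition $\mu$ formed by the lengths of the cycles in $\Gamma$. Substituting $X^2$ turns a cycle of length $k$ into $t(X^{2k})=\Psi_k$. This gives (7), where $P_\mu$ is $f_\Gamma$ times the number of families of type $\mu$.

Conversely, every form (7) is ordinary by (6), and it solves (3) by (D). Finally, the trivial solution $\lambda(X^{2n})$ corresponds to $P_\emptyset(a,\dots,a)=\lambda(a^n)$. The classification is proved.

## 4 The spectral flow and the sub-$2n$-algebra

The spectral flow $a\mapsto z^{-1}az$ is an automorphism of (2), and it multiplies $T_{m,s}$ by $e^s$. It selects one class from (8).

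*The classes in $H_n$ fixed by the spectral flow are exactly the multiples of $\Psi_n$.*

Since $(e^s-1)t$ is an ordinary form, the class of $\Psi_n=t(X^{2n})$ is fixed. Conversely, suppose that $(e^{s_1+\cdots+s_{2n}}-1)C=\lambda(X^{2n})$. Then $C=g(X^{2n})$ with $g=\lambda/(e^s-1)$. By (E), the element (24) is the symmetrization of $g(a_1\cdots a_n)$.

Multiply both expressions for this element by $1-e^{s_1+\cdots+s_n}$ and set $s_1+\cdots+s_n=0$. In (24) only the cycles of length $n$ survive. The common factor, the symmetrization of $\exp(\sum_{u<v}s_um_v)$, has constant term 1 and can be cancelled. We obtain $\lambda(z^m)=-P_{(n)}\delta_{m,0}$. Thus $g-P_{(n)}t$ is an ordinary form, and $C-P_{(n)}\Psi_n$ is trivial.

The distinguished extension is therefore

$$[a_1,\dots,a_{2n}]_c=[a_1,\dots,a_{2n}]+\frac c2\,\epsilon^{i_1\cdots i_{2n}}\psi\big(a_{i_1},\,a_{i_2}\cdots a_{i_{2n}}\big). \tag{25}$$

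The variation of $\Psi_n$ under $\operatorname{ad}a$ is the trivial term $\psi(a,X^{2n})$. So every inner derivation of $\mathcal D$ lifts to a derivation of (25).

Let us turn to the generators $W_m^{n+1}$. The central term found for them in Ref. [4] is a multiple of the Pfaffian

$$\operatorname{Pf}\big((m_i^3-m_i)\,\delta_{m_i+m_j,0}\big)_{1\leqslant i,j\leqslant2n}. \tag{26}$$

*The term (26) is the restriction of a central term of the full $2n$-algebra if and only if $n\neq2$.*

For $n=1$ it is the restriction of $-6\psi$. For $n\geqslant3$, write $W_m^{n+1}=z^mh(D)$ with $h(D)=D(D-1)\cdots(D-n+1)$. Then

$$[W_m^{n+1},W_{-m}^{n+1}]=-2\sum_{k\ {\rm odd}}\frac{m^k}{k!}\,h(D)h^{(k)}(D).$$

The polynomials $hh^{(k)}$ with $k\leqslant n$ are linearly independent. Hence there is a linear form $\lambda$ with $\lambda([W_m^{n+1},W_{m'}^{n+1}])=(m^3-m)\delta_{m+m',0}$. The solution $\lambda(X^2)^n/n!$ restricts to (26).

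For $n=2$ we have $[W_m^3,W_{m'}^3]=(m'-m)U_{m+m'}$, where $U_k=z^kD(D-1)(2D+k-1)$. We also have $\psi(W^3_m,W^3_{-m})=\phi(m)$, where $\phi(m)=4\binom{m+2}5$.

Suppose that (9) restricts to (26), and evaluate both at

$$(m_1,m_2,m_3,m_4)=(u+x,\,-u+x,\,v-x,\,-v-x),\qquad uv(u^2-v^2)\ne0 .$$

The term $\Psi_2$ is polynomial in $x$. The last term of (9) is $8uv\,P(U_{2x},U_{-2x})$ plus a polynomial in $x$. The other two terms, and (26), vanish for $x\neq0$.

It follows that $P(U_{2x},U_{-2x})$ agrees with a polynomial for $x\neq0$. Let $\rho$ be its deviation from that polynomial at $x=0$. Comparing the values at $x=0$ gives

$$(u^3-u)(v^3-v)=8\rho\,uv-2\lambda(U_0)\big(u\phi(v)+v\phi(u)\big)+2c_2\,\phi(u)\phi(v).$$

This is impossible, because $u^3-u$ is not a linear combination of $u$ and the quintic $\phi(u)$.

## 5 Central extensions in the Landau problem

The conserved operators of a charged particle in a uniform magnetic field include [15]

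$$\tilde W_m^r=(b^\dagger)^{m+r-1}b^{r-1},\qquad r\geqslant1,\quad m+r\geqslant1,\qquad [b,b^\dagger]=\hbar\ne0 .$$

They span the Weyl algebra $\mathcal A$, and their multibrackets were computed in Ref. [4].

*The central terms of the $2n$-algebra $\mathcal A$ are exactly the forms $P(X^2,\dots,X^2)$, with a unique symmetric $n$-linear form $P$ on $\mathcal A$. Its central extensions are therefore classified by $(S^n\mathcal A)^*/\mathcal A^*$.*

To see this, put $z=b^\dagger$ and $\partial=b/\hbar$, and use the series $T_{w,s}=e^{wz}e^{s\partial}$. They satisfy (10) with $w$ in place of $m$. Now $M_I=\mathbb C[[w_i,s_i]]$, and $N_I$ consists of the power series in the $w_i$ over $C^\infty(\mathbb R_{>0}^I)((\eta))$. Equations (13) and (14) are replaced by

$$R_i(z)=\partial_{w_i}+s_i,\qquad L_i(z)=\partial_{w_i},\qquad R_i(\partial)=\partial_{s_i},\qquad L_i(\partial)=\partial_{s_i}+w_i,$$

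$$x_\alpha=R_i(z)-L_j(z),\qquad y_\alpha=R_i(\partial)-L_j(\partial).$$

Section 3 then applies with three changes.

In (A), both $x_\beta$ and $y_\alpha$ are locally nilpotent on a common subquotient, and $[y_\alpha,x_\beta]=\pm1$. If $x_\beta v=0$, then $x_\beta^py_\alpha^pv=\pm p!\,v$ for all $p$, which forces $v=0$.

In (C), $B$ is free over $\mathbb C[x_\alpha,y_\alpha:\alpha\in\pi]$. Conjugation by $e^{s_iw_j}$ gives the operators $\partial_{w_i}-\partial_{w_j}$ and $\partial_{s_i}-\partial_{s_j}$. For a loop, $x_\alpha=s$ is again invertible on $N$.

In (F), the conditions $sh\in M$ and $wh\in M$ imply $h\in M$, since $s$ and $w$ are coprime. Thus $(N/M)[J_\gamma]=0$, and the induction gives $\mathcal N_I(\mathcal G)=M_I$. This proves the statement.

In particular the Lie algebra $\mathcal A$ has no nontrivial central extension, while its $2n$-algebra has infinitely many for each $n\geqslant2$.

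None of these classes is invariant under the infinitesimal magnetic translations $\operatorname{ad}b$ and $\operatorname{ad}b^\dagger$. Indeed, these act as nonzero multiples of $w=\sum_iw_i$ and $s=\sum_is_i$. If $sC=\lambda_1(X^{2n})$ and $wC=\lambda_2(X^{2n})$, uniqueness gives $w\lambda_1=s\lambda_2$. Hence $\lambda_1=s\lambda$ for an ordinary form $\lambda$, and $C=\lambda(X^{2n})$ is trivial.

## 6 Conclusions

We have shown that the full $W_{1+\infty}$ $2n$-algebra has nontrivial central extensions for every $n$, and that (7) lists all of them. The uniqueness known for the Lie algebra fails when $n\geqslant2$. It is restored by requiring invariance under the spectral flow, which leaves only the extension (25). The central term of Ref. [4] extends from the sub-$2n$-algebra to the full algebra except when $n=2$. In the Landau problem the forms $\Psi_k$ give no additional central terms, and no nontrivial class is translation invariant.

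The case $n=2$ shows that the sub-$2n$-algebra can have central terms of its own, which we have not classified. It would also be interesting to realize (25) in a field theory.
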